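\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem*{restateA}{Theorem \ref{thm.regular}}
\newtheorem*{restateB}{Theorem \ref{thm.cf}}
\newtheorem*{restateC}{Theorem \ref{thm.loops}}
\newtheorem*{restateD}{Theorem \ref{thm.theta}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\cone}{\mathrm{Cone}_\omega}
\newcommand{\RR}{\mathbb{R}}

\title{One regular language of quasigeodesics forces hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a finitely generated group is hyperbolic as soon as its
$(\lambda,\epsilon)$-quasigeodesics form a regular language for one generating
set, one $\lambda>1$ and one $\epsilon\geq0$. This proves a conjecture of Hughes,
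Nairne and Spriano, and the range of $\lambda$ is optimal. We also show that only
hyperbolic groups have all their rational quasigeodesic languages deterministic
context-free. For finitely presented groups we remove the word `deterministic',
which proves a conjecture of Saranathan in that case.
\end{abstract}

\maketitle

\section{Introduction}

Many of the algorithmic features of Gromov's hyperbolic groups \cite{Gro} come
from the fact that finite automata can recognise their efficient paths. For a
group $G$ with finite generating set $S$, write $Q(\lambda,\epsilon)$ for the
language of $(\lambda,\epsilon)$-quasigeodesic words in the Cayley graph
$\Gamma(G,S)$. Holt and Rees \cite{HR} proved that $Q(\lambda,\epsilon)$ is
regular when $G$ is hyperbolic and $\lambda$ is rational. Hughes, Nairne and
Spriano \cite{HNS} found a converse: if $G$ is not hyperbolic, then
$Q(\lambda,0)$ is not regular for $\lambda>54$. They conjectured that $54$ can be
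replaced by $1$. Our first result proves this, for every additive constant.

\begin{thm}\label{thm.regular}
Let $G$ be a non-hyperbolic group with a finite generating set $S$. Then
$Q(\lambda,\epsilon)$ is not regular for any $\lambda>1$ and any $\epsilon\geq0$.
\end{thm}

The value $\lambda=1$ has to be excluded, since abelian groups have regular
languages of geodesics \cite{NS}.

One may next ask whether a stack helps. Saranathan \cite[Conjecture~1.3]{Sar}
conjectured that it does not: a finitely generated group whose rational
quasigeodesic languages are all context-free should be hyperbolic. The same paper
confirms this for groups with an undistorted subgroup that is either a
Baumslag--Solitar group or nilpotent and not virtually cyclic. All of these
subgroups are finitely presented and non-hyperbolic, and we show that nothing
more is needed.

\begin{thm}\label{thm.cf}
Let $G$ be a non-hyperbolic group with a finite generating set $S$. There is
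$\lambda_0$ such that the following hold for all $\lambda\geq\lambda_0$ and
$\epsilon\geq2$.
\begin{enumerate}
\item $Q(\lambda,\epsilon)$ is not deterministic context-free.
\item If $G$ is finitely presented, or more generally has an undistorted finitely
presented non-hyperbolic subgroup, then $Q(\lambda,\epsilon)$ is not
context-free.
\end{enumerate}
\end{thm}

Together with the theorem of Holt and Rees, this gives the following.

\begin{corollary}
For a group $G$ with a finite generating set $S$, the following are equivalent.
\begin{enumerate}
\item $G$ is hyperbolic.
\item $Q(\lambda,\epsilon)$ is regular for some $\lambda>1$ and some
$\epsilon\geq0$.
\item $Q(\lambda,2)$ is deterministic context-free for all rational
$\lambda\geq1$.
\item $G$ is finitely presented and $Q(\lambda,2)$ is context-free for all
rational $\lambda\geq1$.
\end{enumerate}
\end{corollary}

We do not settle Saranathan's conjecture for all infinitely presented groups. The
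case that remains is described at the end of the paper.

The proofs rest on two geometric results. Hume and Mackay \cite{HM} found long
$18$-bilipschitz cycles in every non-hyperbolic graph, and \cite{HNS} gives long
locally $(3,0)$-quasigeodesic loops in every non-hyperbolic geodesic space. In
graphs we bring the local constant arbitrarily close to $1$.

\begin{thm}\label{thm.loops}
For every $\mu>1$ there is $K$ with the following property. In every
non-hyperbolic connected graph there are, for arbitrarily large integers $L$,
closed edge paths $\gamma$ with $L<\ell(\gamma)\leq KL$ whose subpaths of length
at most $L$ are $(\mu,0)$-quasigeodesics.
\end{thm}

For context-free languages one loop is not enough for our argument, and we use
two that overlap. A \emph{circle} is a space homeomorphic to $S^1$. A
\emph{theta} is a union of three arcs that have the same two endpoints and are
otherwise disjoint.

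\begin{thm}\label{thm.theta}
If an asymptotic cone of a finitely presented group contains a circle, then it
contains a theta.
\end{thm}

This is in the spirit of the theorem of Kapovich and Kleiner
\cite[Appendix]{OOS} that a finitely presented group with one tree among its
asymptotic cones is hyperbolic, and of its relative version due to Coulon, Hull
and Kent \cite{CHK}. As in the latter, we cone off and then apply the
Cartan--Hadamard theorem.

A path through the three arcs of a theta nearly closes up twice, over two
overlapping intervals of time. We slow it down until the quasigeodesic inequality
is almost an equality on both intervals, and show by counting that no grammar can
check the two inequalities at once. Saranathan's words in $\mathbb Z^2$ also
consist of two overlapping hooks. However, pumping as in \cite{Sar} changes the
path in a way we cannot control in a general group. We therefore keep the path
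fixed and exchange subtrees of derivations, an idea familiar from the interchange
lemma \cite{ORW}.

\subsection*{Geodetic Cayley graphs}
Shapiro \cite{Sha} asked which groups have a \emph{geodetic} Cayley graph, that
is, one in which geodesics between vertices are unique. Papasoglu \cite{Pap}
showed that such a group is virtually free if it is hyperbolic. By
Theorem~\ref{thm.regular}, it is therefore virtually free if $Q(\lambda,0)$ is
regular for some $\lambda>1$. In \cite{HNS} this was shown for $\lambda>3$.

\subsection*{Structure of the paper}
Section~\ref{sec.background} fixes notation and collects facts about graphs,
languages and asymptotic cones. Theorems~\ref{thm.loops} and \ref{thm.regular}
are proved in Sections~\ref{sec.loops} and \ref{sec.regular}.
Theorem~\ref{thm.theta} is proved in Section~\ref{sec.theta}, and
Theorem~\ref{thm.cf} in Sections~\ref{sec.cf} and \ref{sec.det}.

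\section{Background}\label{sec.background}

\subsection{Graphs, hyperbolicity, and quasigeodesics}
All edges have length $1$, and $\ell$ denotes the length of a path or a word. An
edge path is a \emph{$(\lambda,\epsilon)$-quasigeodesic} if each of its subpaths
$\alpha$, with endpoints $x$ and $y$, satisfies
$\ell(\alpha)\leq\lambda d(x,y)+\epsilon$. Put $\Gamma=\Gamma(G,S)$ and
$A=S\cup S^{-1}$. For $w\in A^*$, let $|w|$ be the distance between the endpoints
of a path labelled by $w$. Thus $w\in Q(\lambda,\epsilon)$ if and only if
$\ell(u)\leq\lambda|u|+\epsilon$ for all subwords $u$ of $w$.

A metric space is \emph{$\Delta$-hyperbolic} if any four points satisfy
\begin{multline}\label{eq.four}
d(x_1,x_3)+d(x_2,x_4)\\
\leq\max\{d(x_1,x_2)+d(x_3,x_4),\,d(x_2,x_3)+d(x_4,x_1)\}+2\Delta.
\end{multline}
We quote two results. The second is a special case of the Cartan--Hadamard
theorem of Gromov and Delzant--Gromov.

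\begin{prop}[{\cite[Proposition~5.1]{HM}}]\label{prop.hm}
A non-hyperbolic connected graph contains arbitrarily long cycles $C$ such that
$d_C(x,y)\leq18\,d(x,y)$ for all vertices $x,y$ of $C$.
\end{prop}

\begin{thm}[{\cite[Theorem~A.1]{Cou}}]\label{thm.ch}
Let $\Delta\geq1$, and let $X$ be a connected graph whose fundamental group is
normally generated by triangles. If every ball of radius $10^8\Delta$ in $X$ is
$\Delta$-hyperbolic, then $X$ is $300\Delta$-hyperbolic.
\end{thm}

\subsection{Languages}
We use the following facts from \cite{HU}. Regular languages are closed under
Boolean operations and concatenation. Context-free languages are closed under
inverse homomorphisms. Deterministic context-free languages are closed under
complement, and under passing to the words of the language that have no proper
prefix in it.

Grammars are taken in Chomsky normal form, so derivation trees are binary. Each
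node carries a variable and spans the letters with indices in an interval
$(i,j]$. We call $i$ and $j$ its left and right \emph{ends}. Replacing the subtree
at a node by another one whose root carries the same variable gives a derivation
tree again. We need a version of the pumping lemma that controls where the
pumping takes place.

\begin{lemma}\label{lem.pump}
Let $V$ be context-free and $0<c<1$. There are $\eta>0$ and a finite set
$\mathcal P$ of pairs of words $(v,y)$, with $y$ nonempty, such that the following
holds. Every sufficiently long $w\in V$ can be written as $w=uxz$, where
$\eta\ell(w)\leq\ell(z)\leq c\ell(w)$ and, for some $(v,y)\in\mathcal P$, we have
$uv^ixy^iz\in V$ for all $i\geq0$.
\end{lemma}

\begin{proof}
Take a grammar with $q$ variables, and put $N=\ell(w)$ and
$\eta=c/(4q2^{q^2})$. Call a variable $X$ \emph{right-pumping} if
$X\Rightarrow^*vXy$, and \emph{left-pumping} if $X\Rightarrow^*yX$, for some words
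$v,y$ with $y$ nonempty. Fixing one such derivation in each case defines
$\mathcal P$, with $v$ empty in the second case. It is enough to find a
right-pumping node whose right end lies in $[N-cN,N-\eta N]$, or a left-pumping
node whose left end lies there. Among $q+1$ nested nodes with distinct right ends,
one is right-pumping. Among $q+1$ distinct nested nodes with the same right end,
one is left-pumping.

Let $R$ be the block of letters between positions $N-cN$ and $N-cN/2$. If a node
inside $R$ spans more than $2^{q^2}$ letters, then it contains more than $q^2$
nested nodes, and one of the two observations applies. Otherwise, at least
$cN/(3\cdot2^{q^2})$ nodes are maximal among those inside $R$.

The parents of those that are right children all contain the letter preceding
$R$. So they are nested, with distinct right ends in $R$, and we are done if there
are $q+1$ of them. The parents of those that are left children are likewise
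nested, with left ends in $R$ and right ends beyond $R$. We are done if $q+1$ of
them share a right end. In the remaining case they have at least
$cN/(3q2^{q^2})-1$ distinct right ends. For large $N$, at least $q+1$ of these
ends are at most $N-\eta N$.
\end{proof}

\subsection{Asymptotic cones and cacti}
Let $\omega$ be a non-principal ultrafilter and let $r_n\to\infty$. The asymptotic
cone $\cone(\Gamma,(r_n))$ is the ultralimit of the spaces $(\Gamma,d/r_n)$, based
at the identity; see \cite{DS}. It is a geodesic space, and a sequence $g_n\in G$
with $|g_n|=O(r_n)$ acts on it as an isometry. Edge paths within distance $O(r_n)$
of the identity and of length $O(r_n)$ have a $1$-Lipschitz limit path. Statements
about $n$ are meant $\omega$-almost surely. Taking a limit of the cycles in
Proposition~\ref{prop.hm} shows that a non-hyperbolic group has a cone containing
a circle.

A \emph{cactus} is a geodesic space that contains no theta. The facts below are
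familiar from the theory of tree-graded spaces \cite[Section~2]{DS}.

\begin{lemma}\label{lem.cactus}
Let $C$ be a circle in a cactus $Z$.
\begin{enumerate}
\item An arc with both endpoints on $C$ lies in $C$. In particular, a circle that
meets $C$ in two points equals $C$.
\item $C$ has finite length, and its arc-length metric is the induced metric.
\item There is a $1$-Lipschitz retraction $\pi_C\colon Z\to C$ such that
$\pi_C(P)=P\cap C$ for every path $P$ on which $\pi_C$ is not constant.
\item Let $\alpha$ be an arc and $\beta$ a path with the same endpoints. Every
point of $\alpha\setminus\beta$ has a neighbourhood in $\alpha$ that lies on a
circle which is contained in $\alpha\cup\beta$ and meets $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A component of the part of the arc outside $C$ would form a theta with $C$, which
gives (1). So a geodesic between two points of $C$ is one of the two arcs of $C$
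between them, and for nearby points it is the arc of small diameter. This gives
(2).

All paths from a point $x$ to $C$ first meet $C$ at the same point, since
otherwise the union of two of them would contain an arc contradicting (1). Call
this point $\pi_C(x)$. Then $\pi_C$ is constant along paths that avoid $C$, and a
path that meets $C$ contains the projection of each of its points. Applying this
to geodesics shows that $\pi_C$ is $1$-Lipschitz, so (3) holds.

For (4), choose an arc $\beta'\subseteq\beta$ with the same endpoints. Each
component of $\alpha\setminus\beta'$ forms a circle with a subarc of $\beta'$.
\end{proof}

\section{Proofs of the results}

\subsection{Loops that are locally almost geodesic}\label{sec.loops}
We map the graph to the plane and take a shortest loop around the origin, for a
weight that grows slowly but keeps the loop away from the origin.

\begin{restateC}
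For every $\mu>1$ there is $K$ with the following property. In every
non-hyperbolic connected graph there are, for arbitrarily large integers $L$,
closed edge paths $\gamma$ with $L<\ell(\gamma)\leq KL$ whose subpaths of length
at most $L$ are $(\mu,0)$-quasigeodesics.
\end{restateC}

\begin{proof}
Take a cycle $C$ as in Proposition~\ref{prop.hm}, of length $180r$ with $r$ large.
Divide it into consecutive arcs $A_1,\dots,A_4$, each of length at least $36r$.
Opposite arcs are then at distance at least $2r$. For a vertex $v$, put
\[f(v)=\bigl(d(v,A_1)-r,\ d(v,A_2)-r\bigr)\in\RR^2,\qquad
\rho(v)=\|f(v)\|_\infty,\]
and extend $f$ affinely over edges. This map is $1$-Lipschitz for the supremum
norm. It sends $A_1,\dots,A_4$ into the half-planes $\{x\leq-r\}$, $\{y\leq-r\}$,
$\{x\geq r\}$ and $\{y\geq r\}$ respectively. Hence $\rho\geq r$ on $C$, and
$f(C)$ winds once around the origin.

Call a closed edge path \emph{essential} if $\rho\geq2$ at its vertices and its
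image has non-zero winding number around the origin. Give a vertex with
$\rho(v)\geq2$ the weight
\[\varphi(v)=\max\{1,(r/\rho(v))^2\}.\]
The weight $W$ of a path is the sum of the weights of the initial vertices of its
edges. The function $\varphi$ takes finitely many values, all at least $1$, so
there is an essential path $\gamma$ of least weight. It satisfies
$\ell(\gamma)\leq W(\gamma)\leq W(C)=180r$.

Let $\rho_0=\rho(v)$ be the least value of $\rho$ at a vertex of $\gamma$. The
open ball of radius $\rho_0$ about $f(v)$ is convex and misses the origin, so it
does not contain $f(\gamma)$. Therefore $\ell(\gamma)\geq2\rho_0$. At the first
$\lceil\rho_0\rceil$ vertices of $\gamma$, starting from $v$, we have
$\rho\leq2\rho_0$. Thus $180r\geq\rho_0\,(r/2\rho_0)^2$, that is,
$\rho_0\geq r/720$.

Choose $\eta\in(0,1/2]$ with $(1+\eta)^2\leq\mu(1-\eta)^2$, and put
$L=\lfloor\eta r/720\rfloor$. Then $L<\ell(\gamma)\leq KL$ for
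$K=3\cdot10^5/\eta$. Let $\alpha$ be a subpath of $\gamma$ of length at most $L$,
starting at $u$, and let $\beta$ be a geodesic with the same endpoints. Both are
mapped into the ball of radius $\eta\rho(u)$ about $f(u)$. This ball is convex,
and the norm on it is at least $\rho_0/2\geq2$. So replacing $\alpha$ by $\beta$
gives an essential path, whence $W(\alpha)\leq W(\beta)$. The weights of any two
vertices of $\alpha\cup\beta$ differ by a factor of at most $\mu$. It follows that
$\ell(\alpha)\leq\mu\ell(\beta)$.
\end{proof}

\subsection{Regularity}\label{sec.regular}
Fix $\lambda>1$ and $\epsilon\geq0$, and write $Q=Q(\lambda,\epsilon)$. As in
\cite{HNS}, we look at paths that only just fail to be quasigeodesics. Let
\[M=(QA\cap AQ)\setminus Q\]
be the set of words outside $Q$ whose proper subwords are all in $Q$. Every
$w\in M$ satisfies $\lambda|w|<\ell(w)$.

\begin{lemma}\label{lem.minimal}
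Suppose that $G$ is not hyperbolic and $1<\mu<\lambda$. There are $K>1$ and
arbitrarily long words $w\in M$ whose subwords of length at most $\ell(w)/K$ are
$(\mu,0)$-quasigeodesics.
\end{lemma}

\begin{proof}
Take $\gamma$ as in Theorem~\ref{thm.loops}, with $L>\epsilon$. Its label is not
in $Q$. A shortest subword $w$ outside $Q$ lies in $M$ and satisfies
$L<\ell(w)\leq KL$.
\end{proof}

\begin{restateA}
Let $G$ be a non-hyperbolic group with a finite generating set $S$. Then
$Q(\lambda,\epsilon)$ is not regular for any $\lambda>1$ and any $\epsilon\geq0$.
\end{restateA}

\begin{proof}
If $Q$ is regular, then $M$ is accepted by an automaton with, say, $q$ states. Let
$v$ be a subword of a word of $M$. Shortening the two ends of an accepting run, we
find words $u_1,u_2$ of length less than $q$ with $u_1vu_2\in M$. Hence
\[\lambda|v|\leq\lambda|u_1vu_2|+2q\lambda<\ell(v)+2q(\lambda+1).\]
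By Lemma~\ref{lem.minimal}, we can choose $v$ arbitrarily long with
$|v|\geq\ell(v)/\mu$. Since $\mu<\lambda$, this is a contradiction.
\end{proof}

\subsection{Thetas}\label{sec.theta}

\begin{restateD}
If an asymptotic cone of a finitely presented group contains a circle, then it
contains a theta.
\end{restateD}

\begin{proof}
Suppose that $G$ is finitely presented and that $Z=\cone(\Gamma,(r_n))$ is a
cactus containing a circle $C$. Rescale so that $C$ has length $1$. Let $\delta>0$
be small; how small will depend only on universal constants.

Call a closed edge path $P$ in $\Gamma$ \emph{round} (at stage $n$) if
$\ell(P)\leq r_n/2$ and
\[d_P(s,t)\leq d(P(s),P(t))+\delta r_n\]
for all $s,t$, where $d_P$ is the distance in the parameter circle. A \emph{track}
is an edge path that has length at most $\delta r_n$ or is a subpath of a round
loop. Let $Y_n$ be the graph with vertex set $G$ in which distinct vertices are
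adjacent if they are the endpoints of a track. The group $G$ acts on $Y_n$, and
the vertices of a track span a complete subgraph. So, modulo triangles, each edge
of $Y_n$ is homotopic to an edge path of $\Gamma$. The loops given by the finitely
many relators are tracks. Hence $\pi_1(Y_n)$ is normally generated by triangles.

Call a circle in $Z$ \emph{filled} if it is contained in a limit of round loops.
The circle $C$ is too long to be filled. On the other hand, every circle $C'$ of
length less than $1/2$ is filled. Indeed, choose four equally spaced points on
$C'$ and join their representatives by geodesics. By Lemma~\ref{lem.cactus}(1) and
(2), these quadrilaterals converge to an isometric parametrisation of $C'$, so
they are round.

\medskip\noindent\textbf{Claim 1.} \emph{If $C'$ is not filled, then $\pi_{C'}$
maps any limit of tracks into an arc of length at most $\delta$.}

This is clear for tracks of length at most $\delta r_n$. Let $P$ be a limit of
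round loops on which $\pi_{C'}$ is not constant. Then $I=\pi_{C'}(P)=P\cap C'$ is
a proper subarc of $C'$. Let $x,y$ be its endpoints and $z$ its midpoint. Cut $P$
into two paths from $x$ to $y$. By Lemma~\ref{lem.cactus}(3) both pass through
$z$, say at parameters $s$ and $t$. Roundness gives $d_P(s,t)\leq\delta$. So a
subpath of $P$ of length at most $\delta$ goes from $z$ to $x$ or $y$ and back to
$z$. Its projection stays in $I$, and therefore $\ell(I)\leq\delta$.

\medskip\noindent\textbf{Claim 2.} \emph{Suppose that $3R\delta<1/2$. In a
geodesic triangle of $Y_n$ whose corners are vertices and whose sides have length
at most $R$, every vertex of one side is within distance $5$ of the other two
sides.}

Suppose not. After translating, we get triangles with a side
$v_0^n=1,v_1^n,\dots,v_m^n$ such that $v_i^n$ is at distance more than $5$ from
the other sides. We may assume that $i$ and the three side lengths do not depend
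on $n$. Note that $6\leq i\leq m-6$. Choose a track for every edge. In the limit,
the first side gives paths $t_1,\dots,t_m$, and the other two sides give a path
$\beta$.

Two sequences of vertices with the same limit are equal or adjacent in $Y_n$. So
if $j<k$ and $t_j$ meets $t_k$, then $d_{Y_n}(v_{j-1}^n,v_k^n)\leq3$, which forces
$k\leq j+2$. Thus the closed sets $\bigcup_{j<i}t_j$ and $\bigcup_{j>i+1}t_j$ are
disjoint. Choose an arc $\alpha\subseteq t_1\cup\dots\cup t_m$ joining the
endpoints of $\beta$. Being connected, it contains a point
$z\in t_i\cup t_{i+1}$.

By Lemma~\ref{lem.cactus}(4), either $z\in\beta$, or $z$ lies on a circle
$C'\subseteq\alpha\cup\beta$ that meets $\beta$. Such a circle is covered by at
most $3R$ limits of tracks. If it were not filled, then by Claim~1 its length
would be less than $1/2$, and so it would be filled after all. Hence it is filled.
We can now go from $v_i^n$ to the other sides in five steps of $Y_n$: along a
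track, over to a round loop, along that loop, over to a track of the other sides,
and along that track. If $z\in\beta$, three steps suffice. This proves the claim.

\medskip
The usual deduction of \eqref{eq.four} from thinness of triangles involves only
the triangles spanned by the four points. So Claim~2 gives a universal
$\Delta\geq1$ such that, for small enough $\delta$, all balls of radius
$10^8\Delta$ in $Y_n$ are $\Delta$-hyperbolic. By Theorem~\ref{thm.ch}, the graph
$Y_n$ is $300\Delta$-hyperbolic.

Finally, take representatives of four equally spaced points on $C$. Consecutive
ones are at distance at most $1/(4\delta)+2$ in $Y_n$. By Claim~1 applied to $C$,
opposite ones are at distance at least $1/(2\delta)$. Then \eqref{eq.four} gives
$1/\delta\leq1/(2\delta)+4+600\Delta$, which is false for small $\delta$.
\end{proof}

We next bring a theta back from the cone to the Cayley graph.

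\begin{defn}
We say that $\Gamma$ satisfies $(\star)$ if there are constants $\nu>0$ and
$\Lambda\geq1$ with the following property. For arbitrarily large $N$ there are an
edge path $\gamma\colon[0,N]\to\Gamma$ and integers $b_0,c_0$ such that:
\begin{itemize}
\item[(i)] each of $b_0$, $c_0-b_0$ and $N-c_0$ is at least $\nu N$;
\item[(ii)] $\gamma(0)=\gamma(c_0)$ and $\gamma(b_0)=\gamma(N)$;
\item[(iii)] $t-s\leq\Lambda d(\gamma(s),\gamma(t))$ for all integers $s<t$ with
$(s,t)\notin B_1\cup B_2$.
\end{itemize}
Here $B_1$ and $B_2$ are the sets of pairs of integers in $[0,N]$ within
$\nu N/100$ of $(0,c_0)$ and of $(b_0,N)$ respectively, in the supremum norm.
\end{defn}

\begin{prop}\label{prop.star}
If an asymptotic cone of $\Gamma$ contains a theta, then $\Gamma$ satisfies
$(\star)$.
\end{prop}

\begin{proof}
Traversing the three arcs in turn gives a path
$\theta\colon[0,3]\to\cone(\Gamma,(r_n))$ whose only self-intersections are
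$\theta(0)=\theta(2)=x$ and $\theta(1)=\theta(3)=y$. Let
$\theta^0,\dots,\theta^3$ be the images of $[0,\frac12]$, $[\frac12,\frac32]$,
$[\frac32,\frac52]$ and $[\frac52,3]$. Choose $\kappa>0$ with
\[d(x,\theta^1\cup\theta^3)\geq10\kappa,\qquad
d(y,\theta^0\cup\theta^2)\geq10\kappa.\]
By compactness, there is $\zeta\in(0,\kappa/10)$ such that every point of
$\theta^0$ within $8\zeta$ of $\theta^2$ is within $\kappa$ of $x$, and every
point of $\theta^3$ within $8\zeta$ of $\theta^1$ is within $\kappa$ of $y$.

\medskip\noindent\textbf{Claim.} \emph{For some $\Lambda_1$ there are
$(\Lambda_1,0)$-quasigeodesics $\alpha_n=\alpha_n^0\alpha_n^1\alpha_n^2\alpha_n^3$
such that the limit $\alpha^i$ of $\alpha_n^i$ is at Hausdorff distance at most
$2\zeta$ from $\theta^i$ for each $i$.}

Choose $\xi\in(0,\frac12)$ such that $\theta([0,\xi])$ and $\theta([3-\xi,3])$
have diameter at most $\zeta$. The path $\theta$ is injective on $J=[\xi,3-\xi]$.
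So there is $\delta\in(0,\zeta/10)$ such that a subarc of $\theta(J)$ has diameter
at most $\zeta/2$ whenever its endpoints are within $3\delta$ of each other.
Subdivide $J$ into intervals whose images have diameter less than $\delta$, with
$\frac12,\frac32,\frac52$ among the subdivision points. Joining representatives of
consecutive points by geodesics gives edge paths $\Pi_n$ of length at most $mr_n$,
for some constant $m$. A subpath of $\Pi_n$ whose endpoints are within
$\delta r_n$ of each other has diameter at most $0.8\zeta r_n$.

Put $\Lambda_1=1+m/\delta$. We use a standard greedy shortening (compare
\cite{Hod}): as long as some subpath is more than $\Lambda_1$ times longer than
the distance between its endpoints, replace it by a geodesic. This ends with a
$(\Lambda_1,0)$-quasigeodesic $\alpha_n$. A step that inserts $k$ edges shortens
the path by at least $(\Lambda_1-1)k$, so at most $\delta r_n$ edges are inserted
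in total. Thus $\alpha_n$ is obtained from $\Pi_n$ by replacing non-overlapping
subpaths of diameter at most $0.8\zeta r_n$ by paths of length at most
$\delta r_n$. Cut $\alpha_n$ at the vertices corresponding to
$\frac12,\frac32,\frac52$; if such a vertex was removed, cut at the start of the
replacing path. The Hausdorff distances in the claim are at most
$0.8\zeta+2\delta+\zeta\leq2\zeta$, as required.

\medskip
Let $\sigma_n$ be a shortest path from $\alpha_n^2$ to $\alpha_n^0$, and let
$\sigma_n'$ be a shortest path from $\alpha_n^3$ to $\alpha_n^1$. Their limits
$\sigma$ and $\sigma'$ have length at most $4\zeta$. By the choice of $\zeta$,
they lie within $2\kappa$ of $x$ and of $y$ respectively. So $\sigma$ misses
$\alpha^1\cup\alpha^3\cup\sigma'$, and $\sigma'$ misses $\alpha^0\cup\alpha^2$.
The limit $\alpha$ of $\alpha_n$ is injective, and $\alpha^1,\alpha^2$ are not
constant. Hence $\sigma$ and $\sigma'$ have positive length. Being shortest paths,
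they meet $\alpha$ only at their endpoints.

Let $\gamma_n$ be the concatenation of $\sigma_n$, the part of $\alpha_n$ from the
end of $\sigma_n$ to the start of $\sigma_n'$, and $\sigma_n'$. Let $b_0$ and
$c_0$ be the times at which the middle part passes the end of $\sigma_n'$ and the
start of $\sigma_n$. Then (ii) holds, and (i) holds for some $\nu>0$ because
$d(x,y)\geq10\kappa$. The limit of $\gamma_n$ has no self-intersections other than
the two coming from (ii). This gives (iii), for a suitable $\Lambda$, whenever
$t-s\geq\kappa r_n$.

A shorter subpath lies in one of the three parts of $\gamma_n$, or in
$\sigma_n\cup\alpha_n^0$, or in $\alpha_n^3\cup\sigma_n'$. The last two cases are
symmetric, and we use the corner estimate from \cite{HNS}. Suppose that the
subpath runs from $u\in\sigma_n$ through the corner $v$ to $u'\in\alpha_n^0$.
Since $v$ is a nearest point of $\alpha_n^0$ to $u$, we have $d(u,v)\leq d(u,u')$,
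and hence $d(v,u')\leq2d(u,u')$. So the subpath has length at most
$(2\Lambda_1+1)d(u,u')$.
\end{proof}

\subsection{Context-freeness}\label{sec.cf}

\begin{prop}\label{prop.cf}
Suppose that $\Gamma$ satisfies $(\star)$ with constants $\nu$ and $\Lambda$. If
$\lambda\geq12\Lambda$ and $\epsilon\geq2$, then $Q=Q(\lambda,\epsilon)$ is not
context-free.
\end{prop}

\begin{proof}
Suppose that $Q$ is context-free. Take $\gamma$ as in $(\star)$ with $N$ large,
and write $D(s,t)=d(\gamma(s),\gamma(t))$. Implied constants below do not depend
on $N$.

\medskip\noindent\emph{Step 1: two overlapping intervals.}
Put $F(s,t)=\frac32(t-s)-\lambda D(s,t)$ for $s<t$. This is negative outside
$B_1\cup B_2$ and positive at $(0,c_0)$ and $(b_0,N)$. It changes by at most
$\lambda+2$ when one variable changes by $1$. Choose $(a,c)\in B_1$ with
$F(a,c)\geq0$ and $a$ as large as possible. Choose $(b,e)\in B_2$ with
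$F(b,e)\geq0$ and $e$ as small as possible. Then $a<b<c<e$, and
\begin{equation}\label{eq.F}
F(s,t)\leq\lambda+2\qquad\text{whenever }a\leq s<t\leq e.
\end{equation}
Let $I_1=[a,b]$, $I_2=[b,c]$ and $I_3=[c,e]$, and let $H\geq\nu N/2$ be the least
of their lengths.

\medskip\noindent\emph{Step 2: a family of timetables.}
Let $\psi_0$ be affine on each $I_k$, with values $0,-H,0,-H$ at $a,b,c,e$. Its
slopes have absolute value in $[\nu/2,1]$. Let $T_k(t)=d(t,\RR\setminus I_k)$. For
\[p=(p_0,p_1,p_2,p_3)\in\Omega=[\tfrac1{16},\tfrac18]\times[\tfrac18,\tfrac14]
\times[0,\tfrac\nu{32}]\times[\tfrac18,\tfrac14],\]
define
\[\psi_p=p_0\psi_0+p_1T_1+p_2T_2-p_3T_3.\]
The slopes of $\psi_p$ have absolute value at most $3/8$. It is non-decreasing on
the first half of $I_1$, on $I_2$, and on the second half of $I_3$. It is
non-increasing elsewhere. Also $\psi_p(a)=\psi_p(c)=0$ and $\psi_p(b)=\psi_p(e)$.
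Consequently $\psi_p(t)\leq\psi_p(s)$ for all $(s,t)\in B_1\cup B_2$ with
$a\leq s<t\leq e$.

Put $E=2(\lambda+12)/\nu$ and
\[\tau_p(t)=\Bigl(\frac32-\frac EN\Bigr)(t-a)+\psi_p(t).\]
For large $N$, the slopes of $\tau_p$ lie in $[1,2]$. We claim that
\begin{equation}\label{eq.upper}
\tau_p(t)-\tau_p(s)+10\leq\lambda D(s,t)\qquad
\text{for all integers }a\leq s<t\leq e.
\end{equation}
Outside $B_1\cup B_2$, the left side is at most $12(t-s)$, so this follows from
(iii). Inside, we have $t-s\geq\nu N/2$, so the left side is at most
$\frac32(t-s)-\lambda-2$, and we use \eqref{eq.F}. In the other direction,
\begin{equation}\label{eq.lower}
\tau_p(t)-\tau_p(s)\geq\lambda D(s,t)-E\qquad\text{for }(s,t)=(a,c)
\text{ and }(s,t)=(b,e).
\end{equation}

\medskip\noindent\emph{Step 3: from timetables to words.}
For $a<t\leq e$, let $g_t\in A$ be the label of the edge of $\gamma$ from time
$t-1$ to time $t$. We give this edge a weight $x_t\in\{1,3\}$. Weight $3$ is used
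only when $t-a$ is even, and for such $t$ we require that exactly
$\lfloor(\tau_p(t)-(t-a))/2\rfloor$ edges in $(a,t]$ have weight $3$. This is
possible because $\tau_p$ has slopes in $[1,2]$. For all $t$, we then have
\begin{equation}\label{eq.round}
|x_{a+1}+\dots+x_t-\tau_p(t)|\leq3.
\end{equation}
Let $h\colon(A\times\{1,3\})^*\to A^*$ be the homomorphism with $h(g,1)=g$ and
$h(g,3)=gg^{-1}g$, and let $w_p=(g_{a+1},x_{a+1})\cdots(g_e,x_e)$.

The word $h(w_p)$ describes a walk along $\gamma$. Consider a subword that goes
from $\gamma(s)$ to $\gamma(t)$, where $s$ and $t$ are the positions of the walk.
If $t\leq s$, the subword has length at most $2$, since no two consecutive edges
have weight $3$. If $t>s$, its length is at most $x_{s+1}+\dots+x_t+4$, which is
at most $\lambda D(s,t)$ by \eqref{eq.round} and \eqref{eq.upper}. Therefore
$w_p\in h^{-1}(Q)$.

\medskip\noindent\emph{Step 4: exchanging subtrees.}
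Fix a grammar for the nonempty words of the context-free language $h^{-1}(Q)$, and
a derivation tree for each $w_p$. Take the lowest node whose span $(i,j]$ contains
$(b,c]$. Its children span $(i,k]$ and $(k,j]$, where
\[a\leq i\leq b<k<c\leq j\leq e.\]
The \emph{type} of $p$ consists of $i,k,j$ and the variables at these two
children.

Let $p$ and $p'$ have the same type, and put
$\Phi=\tau_{p'}-\tau_p=\psi_{p'}-\psi_p$. Replace one of the two children in the
tree of $w_p$ by the corresponding child in the tree of $w_{p'}$. The resulting
word is in $h^{-1}(Q)$ and has the same letters $g_t$. So its weight on $(a,c]$ is
at most $\lambda D(a,c)+\epsilon$, and its weight on $(b,e]$ is at most
$\lambda D(b,e)+\epsilon$. By \eqref{eq.lower} and \eqref{eq.round}, the
replacement raises each of these two weights by at most $O(1)$. The same holds
with $p$ and $p'$ swapped.

For the left child, this shows that $\Phi(k)-\Phi(i)$ and $\Phi(k)-\Phi(b)$ are
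$O(1)$ in absolute value. For the right child, it shows the same for
$\Phi(c)-\Phi(k)$ and $\Phi(j)-\Phi(k)$. As $\Phi(c)=0$, all of
$\Phi(b),\Phi(i),\Phi(k),\Phi(j)$ are $O(1)$.

Now $|\Phi(b)|=H|p_0'-p_0|$, so $|p_0'-p_0|=O(1/N)$, and $(p_0'-p_0)\psi_0$ is
$O(1)$ everywhere. Evaluating $\Phi$ at $i\in I_1$, $k\in I_2$ and $j\in I_3$
shows that
\[|p_1'-p_1|\,T_1(i),\qquad|p_2'-p_2|\,T_2(k),\qquad|p_3'-p_3|\,T_3(j)\]
are $O(1)$ too. Hence the parameters of a given type lie in a box of volume
\[O\left(\frac1{N\,(1+T_1(i))(1+T_2(k))(1+T_3(j))}\right).\]
Summing over all types gives $\mathrm{vol}(\Omega)=O((\log N)^3/N)$. This is
absurd, because $\Omega$ has positive volume and does not depend on $N$.
\end{proof}

\subsection{Deterministic languages}\label{sec.det}
It remains to treat groups with no theta in any cone. Here determinism lets us
pump words that are \emph{not} quasigeodesics.

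\begin{prop}\label{prop.det}
Suppose that $G$ is not hyperbolic and that every asymptotic cone of $\Gamma$ is a
cactus. Then $Q=Q(\lambda,\epsilon)$ is not deterministic context-free for any
$\lambda>1$ and any $\epsilon\geq0$.
\end{prop}

\begin{proof}
Otherwise, the set $V$ of words outside $Q$ whose proper prefixes are all in $Q$
is context-free. Fix $\mu\in(1,\lambda)$. Lemma~\ref{lem.minimal} gives $K$ and
words $w_n\in M\subseteq V$ of lengths $N_n\to\infty$. Apply Lemma~\ref{lem.pump}
with $c=1/K$ to write $w_n=u_nx_nz_n$. Passing to a subsequence, we may assume
that the pair $(v,y)$ does not depend on $n$. The word $z_n$ is a
$(\mu,0)$-quasigeodesic of length at least $\eta N_n$. Every power of $y$ is in
$Q$, since it occurs in a proper prefix of a word of $V$.

Consider the path labelled by $u_nv^{N_n}x_ny^{N_n}z_n\in V$, placed so that $z_n$
starts at the identity at time $0$. In $Z=\cone(\Gamma,(N_n))$, these paths
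converge to a path $\gamma\colon[-T,T']\to Z$ with $T\geq\ell(y)$ and
$T'\geq\eta$. Since proper prefixes are in $Q$, we have
\begin{equation}\label{eq.limit}
t-s\leq\lambda d(\gamma(s),\gamma(t))\qquad\text{for all }s<t.
\end{equation}
In particular, $\gamma$ is an arc. Some suffix of the word violates the
quasigeodesic inequality, and this suffix contains $z_n$. So equality holds in
\eqref{eq.limit} for a pair $(s_0,T')$ with $s_0\leq0$. The inequality is strict
for $(0,T')$, because $\mu<\lambda$. Hence $s_0<0$. Moreover, $\gamma(0)$ lies on
no geodesic from $\gamma(s_0)$ to $\gamma(T')$, as we see by adding the
inequalities for $(s_0,0)$ and $(0,T')$. By Lemma~\ref{lem.cactus}(4), there are a
circle $C$ and $t\in(0,1/2)$ such that $\gamma([-2t\ell(y),0])\subseteq C$.

Let $g$ be the isometry of $Z$ given by the sequence $y^{-\lfloor tN_n\rfloor}$.
It carries $\gamma([-t\ell(y),0])$ to $\gamma([-2t\ell(y),-t\ell(y)])$. So $gC$
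and $C$ share an arc, and $gC=C$ by Lemma~\ref{lem.cactus}(1). The orbit of
$\gamma(0)$ under $g$ is therefore bounded. But all powers of $y$ are in $Q$, so
$d(\gamma(0),g^k\gamma(0))\geq kt\ell(y)/\lambda$ for all $k\geq1$. This is a
contradiction.
\end{proof}

\begin{restateB}
Let $G$ be a non-hyperbolic group with a finite generating set $S$. There is
$\lambda_0$ such that, for all $\lambda\geq\lambda_0$ and $\epsilon\geq2$, the
language $Q(\lambda,\epsilon)$ is not deterministic context-free. If $G$ has an
undistorted finitely presented non-hyperbolic subgroup, then it is not
context-free.
\end{restateB}

\begin{proof}
If some asymptotic cone of $\Gamma$ contains a theta, then
Propositions~\ref{prop.star} and \ref{prop.cf} give $\lambda_0$ such that none of
these languages is context-free. If no cone does, then the first statement follows
from Proposition~\ref{prop.det}.

Now let $G_0\leq G$ be undistorted, finitely presented and non-hyperbolic. Some
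cone of $G_0$ contains a circle, and hence a theta by Theorem~\ref{thm.theta}. The
inclusion induces a bilipschitz embedding of this cone into a cone of $\Gamma$, so
we are in the first case.
\end{proof}

The proof shows that a counterexample to Saranathan's conjecture would be
infinitely presented, and that all of its asymptotic cones would be cacti.
Non-hyperbolic groups with such cones exist, for instance among the graded small
cancellation groups of \cite[Theorem~4.17]{OOS}, and we do not know whether their
quasigeodesic languages can be context-free. Even for finitely presented groups,
Proposition~\ref{prop.cf} needs $\lambda$ to be large and $\epsilon\geq2$. This
leaves the following.

\begin{question}
Is there a finitely generated non-hyperbolic group for which
$Q(\lambda,\epsilon)$ is context-free for some $\lambda>1$ and $\epsilon\geq0$?
\end{question}

\end{document}
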